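\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sfd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Bu}{\mathrm{Bu}}

\title{Sparse Navigable Graphs in Output-Sensitive Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give output-sensitive algorithms for constructing sparse $\alpha$-navigable graphs in general metrics. Write $\OPT_\gamma$ for the size of the sparsest $\gamma$-navigable graph on the $n$ input points. Khanna, Padaki and Waingarten gave an $O(\log n)$-approximation in time $\Ot(n\cdot\OPT_\alpha)$, and a bicriteria approximation in matrix multiplication time. The best running time now known, with or without the bicriteria relaxation, is $\Ot(n^2)$.

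We show that an arbitrarily small relaxation removes the quadratic barrier on sparse instances. For every $\alpha\ge1$ and every fixed $\eps\in(0,1]$, we construct an $\alpha$-navigable graph in which each out-degree is within $O(\log n)$ of the least possible in a $(1+\eps)\alpha$-navigable graph, in time
\[
\Ot\big(\OPT_{(1+\eps)\alpha}+\OPT_{450/\eps}\big).
\]
This is never more than $\Ot(n^2)$. It is near-linear in $n$ when the optimal degrees are polylogarithmic, and it does not depend on the aspect ratio. For constant $\alpha$, an additive relaxation from $\alpha$ to $\alpha+8$ already gives time $\Ot(\OPT_{\alpha+8})$.

Query lower bounds show that these results are tight up to the constants. The parameter $450/\eps$ cannot be lowered to $1/\eps$, and $8$ cannot be lowered below $2$. With no relaxation, $\Omega(n^2)$ queries are needed for every $\alpha\ge1$, even when the optimal degrees are polylogarithmic.
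\end{abstract}

\section{Introduction}\label{sec:intro}

Graph-based methods for nearest neighbor search store a dataset as a directed graph, and answer a query by walking greedily towards it. This paper is about the cost of building such a graph. The property we ask of the graph is the following.

\begin{definition}[$\alpha$-Navigability~\cite{IX23,DGM24}]
Let $(P,\sfd)$ be a finite metric and $\alpha\ge1$. A directed graph on $P$ is \emph{$\alpha$-navigable} if for all distinct $s,t\in P$, some out-neighbor $u$ of $s$ has $\sfd(u,t)<\sfd(s,t)/\alpha$.
\end{definition}

For $\alpha>1$, Indyk and Xu~\cite{IX23} proved that greedy search in such a graph quickly reaches a near neighbor, with approximation factor approaching $\frac{\alpha+1}{\alpha-1}$. The out-degrees govern the query time and the number of edges governs the space, so one wants the graph to be sparse. We write $\OPT_\alpha$ for the least number of edges of an $\alpha$-navigable graph on $P$, and $K_\alpha$ for its least possible maximum out-degree.

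\paragraph{Approximating the Sparsest Navigable Graph~\cite{KPW26,CDF26a}.}
Khanna, Padaki and Waingarten~\cite{KPW26}, and independently Conway et al.~\cite{CDF26a}, related this problem to Set Cover and showed that its approximation threshold is $\Theta(\log n)$. The first paper gives two fast $O(\log n)$-approximations. One runs in time $\Ot(n\cdot\OPT_\alpha)$. The other is an \emph{$(\alpha,\beta)$-bicriteria} approximation: its output is $\alpha$-navigable, but is compared with the sparsest $\beta$-navigable graph. There $\beta=2\alpha(1+\eps)$ and the time is $\Ot(n^\omega\log\Delta/\eps)$, where $\Delta$ is the aspect ratio. The second paper achieves time $\Ot(n^{2.5})$ for all $\alpha$, and $\Ot(n^2)$ for $\alpha=1$ in general position.

\paragraph{The Quadratic Barrier.}
Three papers have since improved these bounds. Conway et al.~\cite{CDF26b} lowered $\beta$ to $(1+\eps)\alpha$, still in matrix multiplication time. Chen and Zhang~\cite{CZ26a} obtained $\beta\le\alpha+7$ in time $\Ot(n^2\log\Delta)$ for constant $\alpha$. They then removed the relaxation, with an $O(n^2\log^2n)$-time algorithm for every $\alpha$~\cite{CZ26b}. This matches an $\Omega(n^2)$ query lower bound of~\cite{KPW26}.

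\paragraph{Motivating Questions and Contributions.}
All of these algorithms take quadratic time even when the output is sparse. The lower bound of~\cite{KPW26} does not explain this for bicriteria algorithms. It concerns $\alpha=1$, and on its instances every $(1+\eps)$-navigable graph has $\Omega(\eps n^2)$ edges. We therefore ask:
\begin{itemize}
\item Can a near-sparsest navigable graph in a general metric be built in time close to its own size?
\item How does the best running time depend on the gap between $\alpha$ and $\beta$?
\end{itemize}
We answer both questions, up to a constant factor in the size of the gap.

\subsection{Overview of Results}

\paragraph{An Output-Sensitive Algorithm for Every Relaxation (Theorem~\ref{thm:main}).}
Fix $\eps\in(0,1]$ and let $\beta=(1+\eps)\alpha$. We compute an $(\alpha,\beta)$-bicriteria $O(\log n)$-approximation, at every vertex simultaneously, in time $\Ot(\OPT_\beta+\OPT_{450/\eps})$. In terms of the optimal degree alone, the time is
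\[
\Ot\big(n\cdot K_\beta^{\lceil\log_\beta(450/\eps)\rceil}\big).
\]
So it is $\Ot(n)$ when $K_\beta$ is polylogarithmic, and it is always $\Ot(n^2)$. Taking $\eps=1$ improves both the relaxation and the running time of the bicriteria theorem of~\cite{KPW26}.

The theorem also applies to the unrelaxed problem (Corollary~\ref{cor:most}). On every metric and for most values of $\alpha$, we get an ordinary $O(\log n)$-approximation in time $\Ot(n\cdot K_\alpha^{O(\log\log n)})$.

\paragraph{Output-Linear Time with a Small Additive Relaxation (Theorem~\ref{thm:additive}).}
The bound above becomes $\Ot(\OPT_\beta)$ once $\beta\ge\alpha+450$. A second algorithm achieves time $\Ot(\alpha\cdot\OPT_\beta)$ already for $\beta=\alpha+8$. For constant $\alpha$, this removes the factor $n$ from the $\Ot(n\cdot\OPT)$ bound of~\cite{KPW26}, at the price of that relaxation.

\paragraph{Matching Query Lower Bounds (Theorem~\ref{thm:lb}).}
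The term $\OPT_{450/\eps}$ cannot be replaced by $\OPT_{1/\eps}$, unless it is already dominated by $\OPT_\beta$. The exponent of $K_\beta$ must be at least $\lceil\log_\beta(1+1/\eps)\rceil$, so ours is optimal up to a factor $1+o(1)$ as $\eps\to0$. Time $\Ot(\OPT_\beta)$ is impossible when $\beta<\alpha+2$. For $\beta=\alpha$, quadratic time is necessary for every $\alpha\ge1$, even when $K_\alpha$ is polylogarithmic.

Two gaps remain. We do not determine the best constants, which lie in $[1,450]$ and $[2,8]$. Also, the constant in our approximation ratio grows like $\log\frac1{\beta-1}$ as $\beta\to1$.

\paragraph{Related Work and Borrowed Ideas.}
Hierarchies of nets with neighbor lists go back to~\cite{KL04,HM06}. Lu and Tao~\cite{LT25} used nets to build search graphs in near-linear time in doubling metrics. Their size bound is a worst-case one, whereas we compete with the optimum of the instance. Charging the centers in an annulus to optimal edges, and the graph that we build in Section~\ref{sec:additive}, follow~\cite{CZ26a}. Our Set Cover solver adapts that of~\cite{CZ26b}, which combines Thorup--Zwick centers~\cite{TZ01} with element sampling~\cite{HIMV16}. Our lower bounds use the hidden-pair argument of~\cite{KPW26} on new metrics.

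There are three new ingredients. The \emph{work} of building the hierarchy is charged to optimal edges. Nearby sources share one Set Cover instance. Finally, the pivots are chosen by a local rule, so each instance is solved in time proportional to the size of its own neighborhood.

\subsection{Organization of the Paper}

Section~\ref{sec:prelims} fixes notation and proves two facts about optimal degrees. Section~\ref{sec:frames} builds the hierarchy used by both algorithms. Section~\ref{sec:main} proves the main theorem, Section~\ref{sec:additive} treats the additive relaxation, and Section~\ref{sec:lb} proves the lower bounds.

\section{Preliminaries}\label{sec:prelims}

\subsection{The Problem and the Model}

Throughout, $(P,\sfd)$ is a metric on $n\ge2$ points and $B(s,r)$ is the closed ball. Distance queries, comparisons and arithmetic take unit time. The notation $\Ot$ hides factors polylogarithmic in $n$, $\alpha$ and $1/\eps$. ``With high probability'' means with probability at least $1-1/n$, and $c_0$ is a sufficiently large absolute constant.

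\begin{definition}[Optimal Degrees]
A point $v$ \emph{$\gamma$-serves} the pair $(s,t)$ if $\sfd(v,t)<\sfd(s,t)/\gamma$. For an interval $I\subseteq(0,\infty)$, let $k_\gamma(s,I)$ be the least size of a subset of $P$ that $\gamma$-serves every pair $(s,t)$ with $\sfd(s,t)\in I$. Let $k_\gamma(s)=k_\gamma(s,(0,\infty))$.
\end{definition}

Out-neighborhoods can be chosen independently, so $\OPT_\gamma=\sum_sk_\gamma(s)$ and $K_\gamma=\max_sk_\gamma(s)$. All these quantities are nondecreasing in $\gamma$. An $\alpha$-navigable graph is an \emph{$(\alpha,\beta)$-bicriteria $c$-approximation} under the \emph{size} objective if it has at most $c\cdot\OPT_\beta$ edges. It is one under the \emph{degree} objective if its out-degrees are at most $c\cdot K_\beta$. Our algorithms bound $\deg(s)/k_\beta(s)$ for every $s$, which gives both.

\subsection{Two Facts about Optimal Degrees}

\begin{lemma}[Charging]\label{lem:charge}
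Let $\gamma,q>1$ and $0<a\le b$, and let $r_1,r_2,\dots>0$ satisfy $r_{i+1}\le r_i/q$. For every $s\in P$,
\[
\sum_ik_\gamma(s,[ar_i,br_i])\le k_\gamma(s)\left(1+\log_q\frac{b(\gamma+1)}{a(\gamma-1)}\right).
\]
\end{lemma}
\begin{proof}
Take a set attaining $k_\gamma(s)$. If a member $v$ serves some $(s,t)$ with $\sfd(s,t)\in[ar_i,br_i]$, then $(1-1/\gamma)ar_i<\sfd(s,v)<(1+1/\gamma)br_i$. For fixed $v$, this confines $r_i$ to an interval whose endpoints have ratio $\frac{b(\gamma+1)}{a(\gamma-1)}$.
\end{proof}

\begin{lemma}[Composition]\label{lem:compose}
If $1\le\gamma\le\beta^j$ for an integer $j\ge1$, then $K_\gamma\le(K_\beta+1)^j$.
\end{lemma}
\begin{proof}
Take a $\beta$-navigable graph of maximum out-degree $K_\beta$, and join each $s$ to all points within $j$ hops. Walking from $s$ towards $t$ for $j$ steps, or until $t$ is reached, ends at distance less than $\sfd(s,t)/\beta^j$ from $t$.
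\end{proof}

\section{A Hierarchy Paid for by Optimal Edges}\label{sec:frames}

In this section we split the navigability constraints by distance scale, skipping the scales at which a point has nothing to do. Fix $q\in(1,2]$ and $\Lambda\ge4$ with $\Lambda+q\le\Lambda q$.

\begin{definition}[Covers and Nets]
An \emph{$r$-cover} of $Q\subseteq P$ consists of
\begin{itemize}[nosep]
\item a set of \emph{centers} $C\subseteq Q$,
\item a map $\pi:Q\to C$ with $\sfd(t,\pi(t))\le r$, and
\item the \emph{lists} $L(s)=C\cap B(s,\Lambda r)$ for $s\in Q$.
\end{itemize}
The \emph{cell} of $z\in C$ is $\pi^{-1}(z)$. The cover is an \emph{$r$-net} if its centers are pairwise more than $r$ apart. A \emph{trivial cover} of $Q$ has one arbitrary center $z\in Q$ and radius $\max_{t\in Q}\sfd(z,t)$.
\end{definition}

\subsection{Frames}

Suppose we have a \emph{refinement} routine that turns a $qr$-cover of a set into an $r$-cover of it. We generate a tree of \emph{frames}. A frame is a pair $(Q,r)$ together with an $r$-cover of $Q$. The root is a trivial cover of $P$, and the children of $(Q,r)$ are obtained as follows.
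\begin{enumerate}
\item Link every $s\in Q$ to every point of $L(s)$, and find the connected components. The cover restricts to an $r$-cover of each component, because $\pi(s)\in L(s)$.
\item For each component $Q'$ with at least two points, compute a trivial cover. If its radius is at most $r/q$, make it a child. Otherwise, refine the restricted cover, and make the resulting $(r/q)$-cover of $Q'$ a child.
\end{enumerate}
Apart from refinement, this takes time $O(\sum_{s\in Q}|L(s)|)$.

\begin{lemma}\label{lem:frames}
For any refinement routine, the following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item The frames containing a given point form a finite chain, along which the radius drops by a factor of at least $q$ at each step.
\item In every frame $(Q,r)$, all points of $P\setminus Q$ are more than $(\Lambda-1)r$ away from $Q$.
\item In every frame $(Q,r)$, each $s\in Q$ has some $t$ with $\sfd(s,t)\in[r/2,(q\Lambda+1)r]$.
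\item Let $2\le A\le\Lambda-1$. For all $s\ne t$, some frame $(Q,r)$ has $s,t\in Q$ and $Ar<\sfd(s,t)\le qAr$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $s,t\in Q$ and $\sfd(s,t)\le(\Lambda-1)r$, then $\pi(t)\in L(s)\cap L(t)$, so $s$ and $t$ lie in the same component. This gives (ii) by induction.

For (iii), a trivial frame has two points at distance $r$ and has diameter at most $2r$. One of the two points will do. A refined frame has two points more than $r$ apart, so it has a point more than $r/2$ from $s$. It is connected by links of length at most $q\Lambda r$. On a path from $s$ to that point, take the first point at distance at least $r/2$ from $s$.

The radii in (i) drop by construction, and (iii) bounds them from below.

For (iv), the root satisfies $\sfd(s,t)\le2r\le qAr$. Suppose a frame contains $s$ and $t$ and has $\sfd(s,t)\le Ar$. Then both points pass to the same child, of radius $r'$ say. Either $r'=r/q$, or the child is trivial and $\sfd(s,t)\le2r'$. In both cases $\sfd(s,t)\le qAr'$. The chain is finite, so some frame along it has $\sfd(s,t)>Ar$, and the first such frame is as required.
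\end{proof}

\subsection{Refinement}

Refinement first chooses the new centers and cells, and then updates the lists.

\begin{lemma}\label{lem:lists}
Given a $qr$-cover of $Q$ with lists $L$, and the centers $C'$ of an $r$-cover, the new lists can be computed in time $O\big(\sum_{s\in Q}(|L(s)|+|C'\cap B(s,(\Lambda+2q)r)|)\big)$.
\end{lemma}
\begin{proof}
Group the new centers by their old cells. All old centers within $(\Lambda+q)r\le\Lambda qr$ of $s$ are in $L(s)$. The point $s$ tests every new center in the cells of these old centers. This finds all of $C'\cap B(s,\Lambda r)$, and tests only points within $(\Lambda+2q)r$ of $s$.
\end{proof}

\begin{lemma}\label{lem:nets}
Let $q=2$, $\gamma=2(\Lambda+4)$ and $p(s,r)=k_\gamma(s,[r/2,(2\Lambda+1)r])$.
\begin{enumerate}[label=(\roman*),nosep]
\item An $r$-net has at most $1+p(s,r)$ centers within $(\Lambda+4)r$ of any point $s$.
\item A $2r$-net of $Q$ can be refined to an $r$-net in time $O\big(\sum_{s\in Q}(1+p(s,2r)+p(s,r))\big)$.
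\item For every $i\ge0$, the sum of $1+p(s,r/2^i)$ over all frames $(Q,r)$ and all $s\in Q$ is $O(\OPT_\gamma\log\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) At most one center lies within $r/2$ of $s$. Suppose one point $\gamma$-serves both $(s,y)$ and $(s,y')$, where $y,y'\in B(s,(\Lambda+4)r)$. Then $\sfd(y,y')<2(\Lambda+4)r/\gamma=r$. So the other centers are served by distinct points.

(ii) Go through the points $u\in Q$. If $u$ is still unassigned, make it a center and assign to it all unassigned points of $Q\cap B(u,r)$. These are found by scanning the old cells whose centers are within $3r$ of $u$. The new centers are pairwise more than $r$ apart. A point $t$ is scanned only by new centers within $5r$ of it, hence at most $1+p(t,r)$ times. Then apply Lemma~\ref{lem:lists} and part~(i).

(iii) Lemma~\ref{lem:frames}(iii) gives $1\le p(s,r)$. Apply Lemma~\ref{lem:charge} to the radii of the frames containing $s$, and again to these radii divided by $2^i$. Then sum over $s$.
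\end{proof}

\section{An Output-Sensitive Algorithm for Every Relaxation}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $(P,\sfd)$ be an $n$-point metric, $\alpha\ge1$, $\eps\in(0,1]$, $\beta=(1+\eps)\alpha$ and $\Gamma=\log_2\frac{2\beta}{\beta-1}$. There is a randomized algorithm that always outputs an $\alpha$-navigable graph $G$. With high probability:
\begin{itemize}
\item Every $s\in P$ has $\deg_G(s)=O(\Gamma\log n)\cdot k_\beta(s)$.
\item The running time is
\[
O\Big(\OPT_{450/\eps}\,\big(\log^3n+\log(2\alpha)\big)\log\tfrac2\eps+\OPT_\beta\,\Gamma\log n\Big)=\Ot\big(\OPT_{450/\eps}+\OPT_\beta\big).
\]
In particular, it is $\Ot(n(K_\beta+1)^j)$ for $j=\lceil\log_\beta(450/\eps)\rceil$.
\end{itemize}
\end{theorem}

Note that $\Gamma\le\log_2(4/\eps)$ always, and $\Gamma\le2$ when $\beta\ge2$.

\paragraph{Algorithm Overview.}
Set
\[
q=2,\qquad A=13/\eps,\qquad\Lambda=17A,\qquad\gamma=2(\Lambda+4)\le450/\eps,
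\]
and generate frames using the nets of Lemma~\ref{lem:nets}. A frame $(Q,r)$ is responsible for the pairs at distance in $(R,2R]$, where $R=Ar$.

Moving a source by $r$ changes such distances very little, so all sources in a cell can share one Set Cover instance. Errors in the position of a target or an out-neighbor are multiplied by $\alpha$, so we round these points to a finer net. The instances may still have many more incidences than we can afford to list. We first choose pivots, shared by the whole frame, after which each instance can be solved in time nearly linear in the number of fine net points near it.

\subsection{One Set Cover Instance per Cell}

Fix a frame $(Q,r)$ with centers $C$, map $\pi$ and lists $L$, and put $R=Ar$. Refine a copy of its net $\lceil\log_2\alpha\rceil$ more times. This gives an $r'$-net of $Q$ with $r/(2\alpha)<r'\le r/\alpha$. Call its centers $F$ and its map $\varphi$. For $z\in C$, define
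\[
U_z=\{x\in F: R-2r<\sfd(z,x)\le2R+2r\},\qquad\rho_z(x)=\frac{\sfd(z,x)-3r}{\alpha}.
\]
A point $u\in F$ \emph{covers} $x\in U_z$ if $\sfd(u,x)<\rho_z(x)$. Put $\rho=2R/\alpha$. Then $0<\rho_z(x)<\rho$, so each $x$ covers itself. Let $\opt_z$ be the least size of a subset of $F$ covering $U_z$.

\begin{lemma}\label{lem:instance}
Let $s\in Q$ and $z=\pi(s)$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $S\subseteq F$ covers $U_z$, then every pair $(s,t)$ with $t\in Q$ and $R<\sfd(s,t)\le2R$ is $\alpha$-served by a point of $S$.
\item $\opt_z\le k_\beta(s,[R/2,3R])$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $x=\varphi(t)$. Then $|\sfd(z,x)-\sfd(s,t)|\le2r$, so $x\in U_z$. If $u\in S$ covers $x$, then
\[
\alpha\,\sfd(u,t)\le\alpha\,\sfd(u,x)+r<\sfd(z,x)-2r\le\sfd(s,t).
\]
(ii) Take a set attaining $k_\beta(s,[R/2,3R])$, and let $x\in U_z$. Then $\sfd(s,x)\in(R-3r,2R+3r]\subseteq[R/2,3R]$, so some member $v$ of the set $\beta$-serves $(s,x)$. Since $\sfd(v,x)<3R\le(\Lambda-1)r$, Lemma~\ref{lem:frames}(ii) gives $v\in Q$. Also $\sfd(s,x)>(A-3)r\ge10r/\eps$. Therefore
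\[
\alpha\,\sfd(\varphi(v),x)<\frac{\sfd(s,x)}{1+\eps}+r\le\sfd(s,x)-\frac\eps2\,\sfd(s,x)+r\le\sfd(s,x)-4r\le\sfd(z,x)-3r.
\]
So $\varphi(v)$ covers $x$.
\end{proof}

Call $z$ \emph{active} if $U_z\ne\emptyset$. An active $z$ has a point at distance in $[R/2,3R]$, and a fixed pair of points can play this role in at most three frames. So there are at most $3n^2$ active instances in total. All union bounds below range over active instances only.

\subsection{Local Pivots}

For $x\in F$, let $N(x)=\{u\in F:\sfd(u,x)<\rho\}$. These sets can be read from the lists of the fine net, because $\rho\le\Lambda r'$. For $z\in C$ and $u\in F$, define
\begin{gather*}
V_z=F\cap B(z,5R),\qquad M_z=|F\cap B(z,7R)|,\qquad W_z=|F\cap B(z,17R)|,\\
w(u)=\max\{M_z: z\in C,\ u\in V_z\}.
\end{gather*}
The maximum is over a nonempty set, since $u\in V_{\pi(u)}$. As $17R=\Lambda r$,
\begin{equation}\label{eq:W}
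\sum_{z\in C}W_z=\sum_{x\in F}|L(x)|,
\end{equation}
and all these quantities, as well as the sets $U_z$, can be computed in time $O(\sum_{x\in F}|L(x)|)$. The triangle inequality gives
\begin{equation}\label{eq:local}
N(x)\subseteq V_z\quad\text{for }x\in U_z,\qquad\qquad|V_z|\le M_z\le w(u)\le W_z\quad\text{for }u\in V_z.
\end{equation}

Given a set of \emph{pivots} $H\subseteq F$, let $\delta(x)=\min\{\rho,\sfd(x,H)\}$, where $\sfd(x,\emptyset)=\infty$. Define the \emph{bunch} and the \emph{cluster}
\[
\Bu(x)=\{u\in F:\sfd(u,x)<\delta(x)\},\qquad\Cl(u)=\{x\in F:\sfd(u,x)<\delta(x)\}.
\]
Both are subsets of $N(\cdot)$, and both shrink as $H$ grows. For each power of two $\kappa\le2n$, we build a pivot set $H_\kappa$ in two steps.
\begin{enumerate}
\item Include each $u\in F$ independently with probability $\min\{1,c_0\kappa\ln n/w(u)\}$.
\item Go through $F$ in uniformly random order. Include $u$ if currently $|\Cl(u)|>w(u)/\kappa$, and update $\delta$.
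\end{enumerate}
For each $\kappa$, this and the listing of all final bunches and clusters take time $O(\sum_{x\in F}|N(x)|)$.

\begin{lemma}\label{lem:pivots}
With probability $1-O(n^{-2})$, the following hold in all frames, for all $\kappa$ and all active $z$.
\begin{enumerate}[label=(\roman*),nosep]
\item $|\Cl(u)|\le W_z/\kappa$ for all $u\in V_z$.
\item $|\Bu(x)|\le W_z/\kappa$ for all $x\in U_z$.
\item $|H_\kappa\cap V_z|=O(\kappa\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A pivot has an empty cluster. Any other point $u$ had $|\Cl(u)|\le w(u)/\kappa$ when it was processed. Now use~\eqref{eq:local}.

(ii) Let $m=\lfloor W_z/\kappa\rfloor+1$. We may assume $|N(x)|\ge m$. By~\eqref{eq:local}, Step~1 includes each point of $N(x)$ with probability at least $\min\{1,c_0\kappa\ln n/W_z\}$. So it includes one of the $m$ nearest to $x$, except with probability $n^{-c_0}$. In that case $|\Bu(x)|<m$.

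(iii) By~\eqref{eq:local}, Step~1 includes at most $c_0\kappa\ln n$ points of $V_z$ in expectation, and a Chernoff bound applies.

For Step~2, fix $x\in F$. Call $u$ \emph{live} if it is unprocessed, $\sfd(u,x)<\delta(x)$, and $|\Cl(u)|>w(u)/\kappa$. The set of live points only shrinks, and $\delta(x)$ changes exactly when the point being processed is live. Condition on the history and on the next point being live. That point is then uniform among the live points, and only those strictly closer to $x$ can stay live. So each change of $\delta(x)$ at least halves the live set with conditional probability at least $1/2$. Hence $\delta(x)$ changes at most $c_0\ln n$ times, except with probability $n^{-\Omega(c_0)}$.

A pivot $u\in V_z$ added in Step~2 changes $\delta$ at more than $w(u)/\kappa\ge M_z/\kappa$ points. All of them lie in $F\cap B(z,7R)$, because $\rho\le2R$. These $M_z$ points undergo at most $M_zc_0\ln n$ changes in total. So there are at most $c_0\kappa\ln n$ such pivots.

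We have used polynomially many events, and a union bound completes the proof.
\end{proof}

\subsection{Solving the Instances}

\begin{lemma}\label{lem:solve}
Given the pivot sets, one can compute a set $S_z\subseteq F$ covering $U_z$ for each active $z$. If the conclusions of Lemma~\ref{lem:pivots} hold, then with probability $1-O(n^{-4})$ we have $|S_z|=O(\opt_z\log n)$ and the time is $O(W_z\log^3n)$.
\end{lemma}
\begin{proof}
Try $\kappa=1,2,4,\dots$, up to the first power of two that is at least $|U_z|$, and stop at the first success. If every attempt fails, return $U_z$ itself.

An attempt starts with $S=H_\kappa\cap V_z$ and $X=\{x\in U_z:\delta(x)\ge\rho_z(x)\}$. If $\delta(x)<\rho_z(x)$, then the nearest pivot to $x$ lies in $N(x)\subseteq V_z$ and covers $x$. So $S$ covers $U_z\setminus X$. If $u$ covers a point $x\in X$, then $\sfd(u,x)<\delta(x)$, so $u\in\Bu(x)\subseteq V_z$ and $x\in\Cl(u)$. While $X\ne\emptyset$, perform up to $\lfloor\log_2n\rfloor+1$ rounds of the following.
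\begin{enumerate}
\item Draw $m=\lceil c_0\kappa\ln n\rceil$ independent uniform samples from $X$. For each sample, list the points covering it by scanning its bunch.
\item Run up to $2\kappa$ steps of greedy Set Cover on the samples, counted with multiplicity. Add the chosen points to $S$.
\item Scan the clusters of the chosen points, and delete from $X$ the elements they cover.
\end{enumerate}
The attempt succeeds if $X$ becomes empty. Then $S$ covers $U_z$, and $|S|=O(\kappa\log n)$ by Lemma~\ref{lem:pivots}(iii).

We have $\kappa\le2W_z$, and greedy runs in time linear in the number of incidences. By Lemma~\ref{lem:pivots}(i) and~(ii), a round therefore takes time $O(W_z+m(1+W_z/\kappa))=O(W_z\log n)$. There are $O(\log^2n)$ rounds over all attempts.

Now suppose $\kappa\ge\opt_z$. Greedy leaves at most $(1-1/\kappa)^{2\kappa}m<m/4$ samples uncovered. Fix a set of at most $2\kappa$ points that leaves more than half of $X$ uncovered. By a Chernoff bound, it leaves fewer than $m/4$ samples uncovered with probability at most $e^{-m/16}$. There are at most $(n+1)^{2\kappa}$ such sets. So each round at least halves $|X|$, except with probability $n^{-\Omega(c_0)}$. Hence, with the stated probability, we succeed with some $\kappa<2\,\opt_z$.
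\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each frame, and for each active $z$, add edges from every $s$ in the cell of $z$ to every point of $S_z\setminus\{s\}$. By Lemma~\ref{lem:frames}(iv), each pair $s\ne t$ lies in a frame with $R<\sfd(s,t)\le2R$. By Lemma~\ref{lem:instance}(i), the pair is $\alpha$-served by a point of $S_{\pi(s)}$, and this point cannot be $s$. So the graph is $\alpha$-navigable.

With high probability, Lemmas~\ref{lem:pivots} and~\ref{lem:solve} hold for all active instances. By Lemmas~\ref{lem:instance}(ii) and~\ref{lem:charge},
\[
\deg_G(s)\le O(\log n)\sum_{(Q,r):\,s\in Q}k_\beta(s,[Ar/2,3Ar])=O(\Gamma\log n)\cdot k_\beta(s).
\]
The same sum bounds the time spent writing the edges of $s$.

Let $T=\OPT_\gamma\log\Lambda$. By Lemma~\ref{lem:nets}, the frames cost $O(T)$ in total and the fine nets cost $O(T\log(2\alpha))$. The lists of all frames, and those of all fine nets, have total size $O(T)$. So the pivots cost $O(T\log n)$. By~\eqref{eq:W} and Lemma~\ref{lem:solve}, the instances cost $O(T\log^3n)$. Since $\gamma\le450/\eps$, this proves the time bound. The last assertion follows from Lemma~\ref{lem:compose}.
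\end{proof}

\subsection{Removing the Relaxation for Most Values of $\alpha$}

\begin{corollary}\label{cor:most}
Fix constants $a>1$ and $\eta\in(0,1)$, and set $\eps=\eta/(2\log_2n)$. For every $n$-point metric there is a set $Y\subseteq[0,\infty)$ of Lebesgue measure at most $\eta$ with the following property. If $\alpha\ge a$ and $\ln\alpha\notin Y$, then with high probability the algorithm of Theorem~\ref{thm:main} outputs an $O(\log n)$-approximation to the sparsest $\alpha$-navigable graph, under both objectives, in time $\Ot(n\cdot K_\alpha^{O(\log\log n)})$.
\end{corollary}
\begin{proof}
Let $f(y)$ be either $\log_2\OPT_{e^y}$ or $\log_2K_{e^y}$. It is nondecreasing, and its values lie in an interval of length $\log_2n$. With $\sigma=\ln(1+\eps)$, we get
\[
\int_0^\infty\big(f(y+\sigma)-f(y)\big)\,dy\le\sigma\log_2n\le\eta/2.
\]
Let $Y$ be the set where the integrand exceeds $1$ for either choice of $f$. Outside $Y$ we have $\OPT_\beta\le2\,\OPT_\alpha$ and $K_\beta\le2K_\alpha$. Finally, $\Gamma=O(1)$ and $\lceil\log_\beta(450/\eps)\rceil=O(\log\log n)$.
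\end{proof}

\section{Output-Linear Time with an Additive Relaxation of Eight}\label{sec:additive}

With an additive relaxation, all sources can use the same cover at each scale, as Chen and Zhang~\cite{CZ26a} showed. We now compute such covers without examining all pairs.

\begin{theorem}\label{thm:additive}
Let $\alpha\ge1$ and $\beta=\alpha+8$. There is a randomized algorithm that always outputs an $\alpha$-navigable graph $G$. With high probability, it runs in time $\Ot(\alpha\cdot\OPT_\beta)$ and $\deg_G(s)=O(\log n)\cdot k_\beta(s)$ for every $s$.
\end{theorem}

\paragraph{Algorithm Overview.}
Use frames with $q=\frac{\alpha+3}{\alpha+2}\le\frac43$ and $\Lambda=\alpha+4$; these satisfy $\Lambda+q\le\Lambda q$. In each frame $(Q,r)$, join every $s\in Q$ to the centers in $L(s)$ that are more than $(\alpha+1)r$ away.

To refine a $qr$-cover of $Q$, we simulate greedy Set Cover with balls of radius $r$. The \emph{window} of $u\in Q$ is the set of currently unassigned points in the old cells whose centers are within $(1+q)r$ of $u$. It contains all unassigned points of $B(u,r)$, and it lies in $B(u,(1+2q)r)$. Run phases $\tau=2^{\lfloor\log_2n\rfloor},\dots,2,1$. In each phase, do the following for each $u\in Q$.
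\begin{enumerate}
\item Let $M$ be the size of the window. Estimate the number of unassigned points in $B(u,r)$ from $\lceil c_0M\ln(2n\alpha)/\tau\rceil$ fresh uniform samples from the window. If this is at least $M$ samples, count exactly instead.
\item If the estimate is at least $\tau/2$, make $u$ a center, scan its window, and assign to $u$ the unassigned points of $B(u,r)$.
\end{enumerate}
The last phase is exact, so every point gets assigned. Then update the lists using Lemma~\ref{lem:lists}.

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
\emph{Navigability.} By Lemma~\ref{lem:frames}(iv) with $A=\alpha+2$, each pair $s\ne t$ lies in a frame with $(\alpha+2)r<\sfd(s,t)\le(\alpha+3)r$. Then $(\alpha+1)r<\sfd(s,\pi(t))\le\Lambda r$. So $(s,\pi(t))$ is an edge, and $\sfd(\pi(t),t)\le r<\sfd(s,t)/\alpha$.

\emph{Counting centers.} Let $p(s,r)=k_\beta(s,[r/2,\beta r])$. Since $q\Lambda+1\le\beta$, Lemma~\ref{lem:frames}(iii) gives $p(s,r)\ge1$ in every frame containing $s$. By Lemma~\ref{lem:charge},
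\begin{equation}\label{eq:sum}
\sum_{(Q,r)}\sum_{s\in Q}p(s,r)=O(\alpha\log(2\alpha))\cdot\OPT_\beta.
\end{equation}
In particular, the number of estimates is polynomial in $n$ and $\alpha$. By Chernoff and union bounds, with high probability every count of at least $\tau$ is accepted and every count below $\tau/4$ is rejected.

Assume this. Throughout phase $\tau$, every ball of radius $r$ then has fewer than $2\tau$ unassigned points. (Balls centered outside $Q$ miss $Q$, by Lemma~\ref{lem:frames}(ii).) Each center chosen in that phase takes at least $\tau/4$ points. Consequently:
\begin{quote}
$(\ast)$\quad If $Z\subseteq P$ is covered by $m$ balls of radius $r$, then at most $8m(\log_2n+1)$ centers $u$ have $B(u,r)\subseteq Z$.
\end{quote}

\emph{Degrees.} Trivial frames contribute no edges. In any other frame, each out-neighbor $u$ of $s$ has $B(u,r)$ inside the annulus $\{t:\alpha r\le\sfd(s,t)\le(\alpha+5)r\}$. This annulus is covered by $k_\beta(s,[\alpha r,(\alpha+5)r])$ balls of radius $r$. By $(\ast)$ and Lemma~\ref{lem:charge},
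\[
\deg_G(s)\le O(\log n)\cdot k_\beta(s)\left(1+\log_q\frac{(\alpha+5)(\beta+1)}{\alpha(\beta-1)}\right).
\]
The last factor is $O(1)$, because $\ln q\ge1/(\alpha+3)$ and the fraction is $1+O(1/\alpha)$.

\emph{Time.} The ball $B(s,\beta r)$ is covered by $1+p(s,r)$ balls of radius $r$, and $\Lambda+2q+1\le\beta$. By $(\ast)$, there are $O(p(s,r)\log n)$ centers within $(\Lambda+2q)r$ of $s$. This bounds $|L(s)|$, the number of new centers that $s$ tests in Lemma~\ref{lem:lists}, and the number of times $s$ is scanned in Step~2.

In phase $\tau$, the window of $u$ has at most $2\tau(1+p(u,r))$ points, so Step~1 examines $\Ot(p(u,r))$ of them. Keep the unassigned points of each old cell in an array. After one pass over the old list of $u$, each sample then takes $O(\log n)$ time. The time bound now follows from~\eqref{eq:sum}.
\end{proof}

\section{Query Lower Bounds}\label{sec:lb}

\begin{theorem}\label{thm:lb}
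Let $\beta\ge\alpha\ge1$, and let $b\ge5$ be an integer. In each case below there is a family of $n$-point metrics with the stated properties. Any randomized algorithm that outputs an $(\alpha,\beta)$-bicriteria $c$-approximation with probability at least $2/3$ on every member makes more than $n^2/20$ queries in the worst case.
\begin{enumerate}[label=(\alph*)]
\item Let $h\ge1$ be an integer with $\beta^{h-1}(\beta-\alpha)<1$. Then $n=b^{h+1}$, $K_\beta\le(h+1)b$ and $c=\frac{b}{10(h+1)}$, under either objective.
\item Let $\beta=(1+\eps)\alpha$ with $\eps>0$, and let $\gamma\ge1$ with $\max\{\beta,\gamma\}<1+1/\eps$. Then $n=b^4$, $\OPT_\beta+\OPT_\gamma=O(n^{7/4})$ and $c=b/20$, under either objective.
\item Let $\beta<\alpha+2$. Then $n=b^2+b$, $\OPT_\beta=O(n^{3/2})$ and $c=\Omega(b)$, under the size objective.
\end{enumerate}
\end{theorem}

Part (b) shows that $450/\eps$ in Theorem~\ref{thm:main} cannot be replaced by $1/\eps$ whenever $\beta<1+1/\eps$. Part (c) shows that $8$ in Theorem~\ref{thm:additive} cannot be replaced by a number below $2$.

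For $\beta=(1+\eps)\alpha$, the condition in (a) reads $\beta^h<1+1/\eps$. So for fixed $\alpha$ and $\eps$ with $j_0=\lceil\log_\beta(1+1/\eps)\rceil\ge2$, part (a) gives the lower bound $\Omega(n\cdot K_\beta^{j_0})$.

For $\beta=\alpha$, every $h$ is allowed in (a). Taking $b=h^3$ shows that an ordinary $O(\log n)$-approximation needs $\Omega(n^2)$ queries for every $\alpha\ge1$, even when $K_\alpha=O(\log^4n)$.

\begin{lemma}[Hidden Pair]\label{lem:hidden}
Let $\sfd$ be a metric on $n$ points, and let $\Pi$ be a set of at least $n^2/2$ ordered pairs. For each $(x,y)\in\Pi$, let $\sfd_{xy}$ be a metric obtained by decreasing only the distance between $x$ and $y$.
\begin{enumerate}[label=(\roman*),nosep]
\item A $\gamma$-navigable graph for $\sfd$ becomes one for $\sfd_{xy}$ after adding the edges $(x,y)$ and $(y,x)$.
\item Suppose that for all $x$ and $u$, there are at most $m$ pairs $(x,y)\in\Pi$ that $u$ $\alpha$-serves in $\sfd_{xy}$. Consider an algorithm that, on each $\sfd_{xy}$, outputs an $\alpha$-navigable graph with at most $n^2/(10m)$ edges with probability at least $2/3$. It makes more than $n^2/20$ queries in the worst case.
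\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every other pair $(s,t)$ keeps its distance, and no distance to $t$ increases.

(ii) Suppose otherwise. Fix the random bits and run the algorithm on $\sfd$, stopping it if it exceeds $n^2/20$ queries. For all but $n^2/10$ pairs $(x,y)\in\Pi$, the run on $\sfd_{xy}$ is identical. If the run outputs at most $n^2/(10m)$ edges, that graph is $\alpha$-navigable in $\sfd_{xy}$ for at most $n^2/10$ pairs. So the algorithm succeeds on at most $n^2/5\le\frac25|\Pi|$ pairs. Averaging over the random bits gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
For (a) and (b), we choose integers $b_0,\dots,b_h\ge2$ and reals $1=D_0<\dots<D_h$ with
\begin{equation}\label{eq:D}
D_h-1\le\alpha D_{h-1}.
\end{equation}
Let $P=[b_h]\times\dots\times[b_0]$. For $x\ne y$, let $\sfd(x,y)=D_i$, where $i$ is the highest coordinate in which they differ. This is an ultrametric. Let $\Pi$ consist of the pairs that differ in coordinate $h$, so $|\Pi|\ge n^2/2$. Set $\sfd_{xy}(x,y)=D_h-1$. This is a metric, since every third point is at distance between $1$ and $D_h$ from both $x$ and $y$.

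Suppose $u$ $\alpha$-serves $(x,y)$ in $\sfd_{xy}$. Then $u\ne x$, and~\eqref{eq:D} gives $\sfd(u,y)<D_{h-1}$. So $u$ and $y$ agree in the top two coordinates. Lemma~\ref{lem:hidden}(ii) thus applies with $m=n/(b_hb_{h-1})$, to outputs with at most $nb_hb_{h-1}/10$ edges.

(a) Take $\theta>\beta$ with $\theta^{h-1}(\theta-\alpha)\le1$, and set $b_i=b$ and $D_i=\theta^i$. Then~\eqref{eq:D} holds. For each $i$, join $s$ to one point from each of the $b-1$ classes that agree with $s$ above coordinate $i$ and have a fixed different value at $i$. This graph is $\beta$-navigable for $\sfd$. So $K_\beta\le(h+1)b$ in every $\sfd_{xy}$, by Lemma~\ref{lem:hidden}(i). A $c$-approximation under either objective has at most $nb^2/10$ edges, as required.

(b) Take $h=2$, $b_2=b^2$ and $b_1=b_0=b$. Choose $D_2$ with $\max\{\beta,\gamma\}<D_2<1+1/\eps$. Then $D_2(1-\alpha/\beta)<1$, so there is $\theta\in(\beta,D_2)$ with $D_2(1-\alpha/\theta)\le1$. Setting $D_1=D_2/\theta$ gives~\eqref{eq:D}.

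Join $s$ to all points that share its top coordinate. Adding an edge to one point for each other value of the top coordinate gives a $\beta$-navigable graph, since $D_1<D_2/\beta$. Adding instead an edge to one point for each value of the top two coordinates gives a $\gamma$-navigable graph, since $1<D_2/\gamma$. Hence $K_\beta\le2b^2$ and $K_\gamma=O(b^3)$ in every $\sfd_{xy}$. A $c$-approximation has at most $nb^3/10$ edges, as required.

(c) Take $b$ hubs at mutual distance $\alpha$, attach $b$ leaves to each hub by edges of length $1$, and let $\sfd$ be the shortest-path metric. Let $\Pi$ consist of the pairs of leaves with different hubs, so $|\Pi|=b^3(b-1)\ge n^2/2$. Let $\sfd_{xy}$ lower the distance between $x$ and $y$ from $\alpha+2$ to $\alpha$.

To see that this is a metric, it suffices by symmetry to check that $\sfd(x,z)\le\alpha+\sfd(y,z)$ for every third point $z$. If $z$ is the hub of $y$, both sides equal $\alpha+1$. Otherwise $\sfd(y,z)\ge2$ and $\sfd(x,z)\le\alpha+2$.

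Join every hub to all points, and every leaf to all hubs and to its siblings. This graph has $O(b^3)$ edges, and it is $\beta$-navigable for $\sfd$ because $1<(\alpha+2)/\beta$. So $\OPT_\beta=O(b^3)$ in every $\sfd_{xy}$. All nonzero distances are at least $1$, so only $y$ itself $\alpha$-serves $(x,y)$ in $\sfd_{xy}$. Lemma~\ref{lem:hidden}(ii) applies with $m=1$, and with $c$ a small enough constant multiple of $b$.
\end{proof}

\end{document}
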